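# The bi-rank determines the representation category of a quantum group of type A: a short proof

Claude

*Autonomous unpublished manuscript*

**Abstract.** Phùng Hô Hai proved that the braided category of comodules over the Hopf algebra of a Hecke symmetry is determined by the parameter and the bi-rank. The difficulty is to show that a certain algebra, given by generators and relations, is nonzero. We do this by writing down a nonzero module over it: the space of germs of Hecke algebra intertwiners between tensor powers. The proof needs no integral, no Koszul complex and no computation of the quantum rank.

## 1. Introduction

Throughout, $\Bbbk$ is a field of characteristic zero, functors are $\Bbbk$-linear, and repeated upper and lower indices are summed. Let $V\neq0$ be a vector space with basis $x_1,\dots,x_d$ and dual basis $x^1,\dots,x^d$. Write $V^n=V^{\otimes n}$. For a linear map $Y\colon U\otimes V\to V\otimes U$, define
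$$Y^\sharp\colon V^*\otimes U\to U\otimes V^*,\qquad Y^\sharp(\xi\otimes u)=(\xi\otimes1)Y(u\otimes x_l)\otimes x^l .$$

Let $q\in\Bbbk^\times$ be either $1$ or not a root of unity. A *Hecke symmetry with parameter $q$* is an operator $R$ on $V\otimes V$ that satisfies the braid relation and $(R+1)(R-q)=0$, and for which $R^\sharp$ is invertible. We write $R(x_k\otimes x_l)=R^{ij}_{kl}\,x_i\otimes x_j$. The Hilbert series of $T(V)/\langle\operatorname{Im}(R+1)\rangle$ is rational [H1]. The degrees $(r,s)$ of its numerator and denominator, in lowest terms, form the *bi-rank* of $R$.

Let $\bar R$ be a second Hecke symmetry, on a space $\bar V$ with basis $\bar x_1,\dots,\bar x_{\bar d}$. Let $M(R,\bar R)$ be the algebra generated by the entries of a $d\times\bar d$ matrix $a=(a^i_\alpha)$ and a $\bar d\times d$ matrix $b=(b^\alpha_i)$, subject to $ab=1$, $ba=1$ and
$$R^{ij}_{kl}\,a^k_\alpha a^l_\beta=a^i_\gamma a^j_\kappa\,\bar R^{\gamma\kappa}_{\alpha\beta}.\tag{1}$$

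The Hopf algebra of $R$ is $H=M(R,R)$, in which we write $z$ for $a$. It coacts on $V$ by $x_j\mapsto x_i\otimes z^i_j$. Its category of right comodules is braided, and the braiding on $V\otimes V$ is $R$ (see [H2, §2]). Put $\bar H=M(\bar R,\bar R)$.

**Theorem** (Hai [H5]). *There is a braided monoidal equivalence from $H$-comodules to $\bar H$-comodules sending $V$ to $\bar V$ if and only if $R$ and $\bar R$ have a common parameter $q$ and the same bi-rank.*

The parameter is determined by $R$ unless $R=-\mathrm{id}$. Equivalences preserve objects of finite length, and the proof applies equally to the categories of finite-dimensional comodules.

### Previous work

Hai treated the underlying bialgebras in [H1], and the Hopf algebras with $s=0$ in [H2]. Skryabin [Sk] has a bialgebra version without the restriction on $q$. The only proof of the full theorem that I know is the one in [H5]. Following Bichon [B1], it uses Schauenburg's theory of bi-Galois objects [Sc] to reduce the theorem to the statement $M(R,\bar R)\ne0$.

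That statement is proved in [H5] by exhibiting a nonzero linear functional on $M(R,\bar R)$. To see that the functional is well defined, one must repeat, for a pair of Hecke symmetries, the construction in [H3] of an explicit integral on $H$. That construction requires the value of the quantum rank of $R$. This value is found in [H4] using the Koszul complex, the Littlewood–Richardson rule, and the embedding of the bialgebra into $H$ proved in [H2].

### What is new

Sections 3 and 4 replace this whole chain by a direct argument. An intertwiner $\bar V^n\to V^n$ of Hecke algebra actions is a $d\times\bar d$ block matrix of intertwiners $\bar V^{n-1}\to V^{n-1}$. The operators $a^i_\alpha$ that extract these blocks satisfy (1) tautologically. We show that the matrix $a$ becomes invertible once we disregard Young diagrams with a short row or column. For $d=\bar d=1$, this says that the shift on sequences becomes invertible once we disregard finitely many terms.

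Besides textbook facts, we quote two results, both of which are also inputs to [H5]. One is the description of the bi-rank by hook partitions (§2). The other is Schauenburg's general theorem, in Bichon's formulation (§5). The reduction in §5 is the known one, and we include its verification.

## 2. Hecke algebras

Let $\mathcal H_n$ be the Hecke algebra with generators $T_1,\dots,T_{n-1}$, subject to the braid relations and $(T_i+1)(T_i-q)=0$. We use the following standard facts [M].

The algebra $\mathcal H_n$ is semisimple. Its simple modules $S_\mu$ are indexed by the partitions $\mu$ of $n$, with $T_i=q$ on $S_{(n)}$. By the *branching rule*, the constituents of $S_\mu$ over $\mathcal H_{n-1}$ are the $S_\lambda$ with $\lambda$ obtained by removing a box from $\mu$. The standard basis $(T_w)$ gives
$$\mathcal H_{n+1}=\mathcal H_n+\mathcal H_nT_n\mathcal H_n=\mathcal H_n+\mathcal H_nT_n^{-1}\mathcal H_n. \tag{2}$$

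The coefficient of $1$ in this basis is a nondegenerate trace $\tau$ on $\mathcal H_{n+1}$. For $u,v\in\mathcal H_n$ we have $\tau(uT_nv)=\tau(vuT_n)=0$. Hence $\mathcal H_nT_n\mathcal H_n$ contains no nonzero right ideal. Applying the automorphism $T_i\mapsto-qT_i^{-1}$, we see that
$$\mathcal H_nT_n^{-1}\mathcal H_n\ \text{ contains no nonzero right ideal of }\mathcal H_{n+1}.\tag{3}$$

We let $T_i$ act on $V^n$ by $R$ on the factors $i$ and $i+1$, **counted from the right**. Thus $\mathcal H_{n-1}$ acts on the second factor of $V^n=V\otimes V^{n-1}$. The direction of counting does not affect the isomorphism class of the module, because $T_i\mapsto T_{n-i}$ is an inner automorphism.

**Hook theorem** [H1, §§3–5]. *If $R$ has bi-rank $(r,s)$, then $S_\mu$ occurs in $V^{|\mu|}$ if and only if $\mu$ belongs to*
$$\Gamma=\Gamma_{r,s}=\{\mu:\mu_{r+1}\le s\}.$$

So $\Gamma$ consists of the diagrams that do not contain the box $(r+1,s+1)$. Since $V\ne0$, we have $r+s\geq1$. Define the *depth* of $\mu\in\Gamma$ to be the least length among its first $r$ rows and its first $s$ columns. Three properties are immediate:

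* Depth is unbounded on $\Gamma$.
* Removing a box lowers the depth by $0$ or $1$.
* If $\mu$ has depth greater than $r+s$, then $|\mu|\ge2$, and adding the box $(r+1,s+1)$ to $\mu$ gives a partition.

## 3. Contraction with $V^*$

Fix $n\ge2$, and let $\mathcal H_n$ act on $X=V^*\otimes V^n$ through $V^n$. Put
$$\omega=(R^\sharp)^{-1}(x_l\otimes x^l)=D^k_i\,x^i\otimes x_k,\qquad\text{so that}\qquad R^{ij}_{kl}D^k_i=\delta^j_l. \tag{4}$$
There are two $\mathcal H_{n-1}$-linear maps
$$\begin{aligned}
\mathrm{ev}&\colon X\to V^{n-1}, & \xi\otimes v\otimes y&\mapsto\xi(v)y,\\
\eta&\colon V^{n-1}\to X, & y&\mapsto\omega\otimes y.
\end{aligned}$$
The first lemma records two familiar operations on braids: closing a strand and bending a strand.

**Lemma 1.**

(a) *For $h\in\mathcal H_n$, the operator $\mathrm{ev}\,h\,\eta$ on $V^{n-1}$ is the action of an element of $\mathcal H_{n-1}$.*

(b) *There is an $\mathcal H_n$-bimodule map $\Phi\colon\operatorname{End}(V^{n+1})\to\operatorname{End}(X)$ with $\Phi(1)=1$ and $\Phi(T_n^{-1})=\eta\,\mathrm{ev}$.*

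*Proof.* (a) By (2) it suffices to take $h=1$ or $h=T_{n-1}$. The operator $\mathrm{ev}\,\eta$ is a scalar, and $\mathrm{ev}\,T_{n-1}\eta=1$ by (4).

(b) Let $Y\colon U\otimes V\to V\otimes U$ and $Z\colon U'\otimes V\to V\otimes U'$ be linear maps, and let $u,v\in\operatorname{End}U$. The definition of $\sharp$ gives
$$\begin{aligned}
\big((1\otimes u)Y(v\otimes1)\big)^\sharp&=(u\otimes1)Y^\sharp(1\otimes v),\\
\big((Y\otimes1)(1\otimes Z)\big)^\sharp&=(1\otimes Z^\sharp)(Y^\sharp\otimes1).
\end{aligned}$$
Consider $B_n=T_n\cdots T_1\colon V^n\otimes V\to V\otimes V^n$. We have $B_1=R$ and $B_n=(R\otimes1)(1\otimes B_{n-1})$. The second rule gives
$$B_n^\sharp=(1\otimes B_{n-1}^\sharp)(R^\sharp\otimes1),\qquad (T_n^{-1}B_n)^\sharp=(1\otimes B_{n-1}^\sharp)(\mathrm{id}_{V\otimes V}^\sharp\otimes1).$$
By induction $B_n^\sharp$ is invertible, so we can define
$$\Phi(Y)=(B_n^\sharp)^{-1}(YB_n)^\sharp .$$
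Then $\Phi(1)=1$. Since $\mathrm{id}^\sharp(\xi\otimes v)=\xi(v)\,x_l\otimes x^l$, we also have
$$\Phi(T_n^{-1})=\big((R^\sharp)^{-1}\mathrm{id}^\sharp\big)\otimes1=\eta\,\mathrm{ev}.$$

Now let $u,v\in\mathcal H_n$. The braid relations give $(1\otimes v)B_n=B_n(v\otimes1)$. By the first rule,
$$(uYvB_n)^\sharp=(u\otimes1)(YB_n)^\sharp(1\otimes v),\qquad (u\otimes1)B_n^\sharp=B_n^\sharp(1\otimes u).$$
Hence $\Phi(uYv)=u\,\Phi(Y)\,v$. ∎

The next lemma is the key step. For $GL(r)$ it amounts to Pieri's rule for tensoring with $V^*$.

**Lemma 2.** *Let $P$ be a finite direct sum of $\mathcal H_n$-modules $S_\mu$, with each $\mu\in\Gamma$ of depth greater than $r+s$. Then the map*
$$\pi\colon\operatorname{Hom}_{\mathcal H_n}(P,V^*\otimes V^n)\to\operatorname{Hom}_{\mathcal H_{n-1}}(P,V^{n-1}),\qquad f\mapsto\mathrm{ev}\circ f,$$
*is bijective.*

*Proof.* We may assume that $P=\mathcal H_ne\cong S_\mu$, with $e$ a primitive idempotent.

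*Step 1: the forbidden box gives a relation.* Let $\nu$ be $\mu$ with the box $(r+1,s+1)$ added, and let $I\subset\mathcal H_{n+1}$ be the minimal two-sided ideal belonging to $\nu$. It annihilates $V^{n+1}$, because $\nu\notin\Gamma$. The right ideal $eI$ is nonzero, because $eS_\nu\neq0$ by the branching rule.

By (2) and (3), $eI$ therefore contains an element $h-y$ with
$$0\ne h\in e\mathcal H_n,\qquad y\in e\mathcal H_nT_n^{-1}\mathcal H_n.$$
Since $e\mathcal H_n$ is a minimal right ideal, $hh'=e$ for some $h'\in\mathcal H_n$. Multiplying $h-y$ on the right by $h'e$ shows that
$$e=\sum_pu_pT_n^{-1}v_p\quad\text{on }V^{n+1},$$
for some $u_p\in e\mathcal H_n$ and $v_p\in\mathcal H_ne=P$. Applying $\Phi$, we obtain
$$e=\sum_pu_p\,\eta\,\mathrm{ev}\,v_p\quad\text{on }X.\tag{5}$$

*Step 2: the relation gives the inverse.* Identify $\operatorname{Hom}_{\mathcal H_n}(P,X)$ with $eX$, so that $\pi(x)(h)=\mathrm{ev}(hx)$. For $g\in\operatorname{Hom}_{\mathcal H_{n-1}}(P,V^{n-1})$, put
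$$\iota(g)=\sum_pu_p\,\eta\,g(v_p)\in eX .$$
Then $\iota\pi=\mathrm{id}$ by (5).

For the other composite, fix $h\in P$. By Lemma 1(a), choose $w_p\in\mathcal H_{n-1}$ acting on $V^{n-1}$ as $\mathrm{ev}\,hu_p\,\eta$. By (5), as maps on $X$,
$$\mathrm{ev}\,h=\mathrm{ev}\,he=\sum_pw_p\,\mathrm{ev}\,v_p=\mathrm{ev}\sum_pw_pv_p .$$
A vector of $V^n$ whose contraction with every $\xi\in V^*$ vanishes is zero. So the element $h-\sum_p w_pv_p$ of $P$ annihilates $V^n$. But $P$ is a minimal left ideal, and it does not annihilate $V^n$ because $\mu\in\Gamma$. It therefore meets the annihilator trivially, and $h=\sum_p w_pv_p$. Consequently
$$\pi(\iota(g))(h)=\sum_pw_p\,g(v_p)=g\Big(\sum_pw_pv_p\Big)=g(h).\qquad∎$$

## 4. A nonzero module

**Proposition 3.** *If $R$ and $\bar R$ have a common parameter and the same bi-rank, then $M(R,\bar R)\ne0$.*

*Proof.* For $m,n\geq0$, let $J^n_m\subset\bar V^n$ be the sum of the $\mathcal H_n$-isotypic components of depth greater than $m$. In particular, $J^0_m=0$. For $n\geq 1$, the subspace $\bar V\otimes J^{n-1}_m$ is the sum of the $\mathcal H_{n-1}$-isotypic components of $\bar V^n$ of depth greater than $m$. Removing a box lowers the depth by $0$ or $1$, so the branching rule gives
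$$J^n_{m+1}\ \subset\ \bar V\otimes J^{n-1}_m\ \subset\ J^n_m.\tag{6}$$
Define
$$N_m=\prod_{n}\operatorname{Hom}_{\mathcal H_n}(J^n_m,V^n),\qquad N=\varinjlim_mN_m,$$
where the maps $N_m\to N_{m+1}$ are restrictions. We show that $N$ is a nonzero right $M(R,\bar R)$-module.

*The space $N$ is nonzero.* The semisimple modules $\bar V^n$ and $V^n$ have the same simple constituents, by the hook theorem. So for each $n$ we can choose an intertwiner $\bar V^n\to V^n$ that is nonzero on every isotypic component occurring in $\bar V^n$. Since depth is unbounded on $\Gamma$, this family has nonzero image in every $N_m$, and hence in $N$.

*The action of $a$.* For $f\in N_m$, define $fa^i_\alpha\in N_m$ by
$$f(\bar x_\alpha\otimes y)=x_i\otimes(fa^i_\alpha)(y),\qquad y\in J^{n-1}_m .$$
This makes sense by (6), and it is compatible with restriction. Applying it twice gives
$$f(\bar x_\alpha\otimes\bar x_\beta\otimes y)=x_i\otimes x_j\otimes(fa^i_\alpha a^j_\beta)(y),\qquad y\in J^{n-2}_m.$$
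Since $f$ intertwines $\bar R$ and $R$ on the two leftmost factors, the operators $a^i_\alpha$ satisfy (1).

*The matrix $a$ is invertible on $N$.* Consider the map $(N_m)^d\to (N_m)^{\bar d}$ given by $(f_i)\mapsto(f_ia^i_\alpha)$. If we identify $(f_i)$ with $x^i\otimes f_i$, it is the composite
$$\begin{aligned}
\prod_{n\geq1}\operatorname{Hom}_{\mathcal H_n}(J^n_m,V^*\otimes V^n)
&\xrightarrow{\ \pi\ }\prod_{n\geq1}\operatorname{Hom}_{\mathcal H_{n-1}}(J^n_m,V^{n-1})\\
&\xrightarrow{\ \mathrm{res}\ }\prod_{n\geq1}\operatorname{Hom}_{\mathcal H_{n-1}}(\bar V\otimes J^{n-1}_m,V^{n-1}).
\end{aligned}$$
The first arrow is bijective for $m\geq r+s$, by Lemma 2. The second becomes bijective in the limit over $m$, because (6) interlaces the two chains of subspaces, uniformly in $n$.

So $a\colon N^d\to N^{\bar d}$ is bijective. Its inverse is a matrix $b$ of operators on $N$ with $ab=1$ and $ba=1$. All the defining relations of $M(R,\bar R)$ thus hold on $N\neq0$. ∎

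## 5. Proof of the theorem

A *cogroupoid* is a family of algebras $M_{xy}$, indexed by pairs of elements of a set, with the following structure:

* algebra maps $\Delta\colon M_{xw}\to M_{xy}\otimes M_{yw}$ and $\varepsilon\colon M_{xx}\to\Bbbk$ that are coassociative and counital;
* linear maps $\mathsf S\colon M_{xy}\to M_{yx}$ such that $\mathsf S(h_{(1)})h_{(2)}=\varepsilon(h)1$ and $h_{(1)}\mathsf S(h_{(2)})=\varepsilon(h)1$ for $h\in M_{xx}$, where $\Delta(h)=h_{(1)}\otimes h_{(2)}\in M_{xy}\otimes M_{yx}$.

**Equivalence criterion** ([Sc], in the form of [B2, Theorem 2.12]). *If all the algebras of a cogroupoid are nonzero, then the cotensor product $U\mapsto U\mathbin{\square}_{M_{xx}}M_{xy}$ is a monoidal equivalence from right $M_{xx}$-comodules to right $M_{yy}$-comodules. Its monoidal structure is induced by the multiplication and unit of $M_{xy}$.*

### The algebras $M(R,\bar R)$ form a cogroupoid

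Define $\Delta(a)=(a\otimes1)(1\otimes a)$, a product of matrices, and let $\varepsilon(z)$ be the identity matrix. These matrices are invertible and satisfy (1). So $\Delta$ and $\varepsilon$ are algebra maps, and they are clearly coassociative and counital.

For $\mathsf S$ we use the usual computation (cf. [H2, Theorem 2.1.1]). Since $R^\sharp$ is invertible, each of the systems
$$R^{ij}_{kl}D^k_i=\delta^j_l,\qquad R^{ij}_{kl}C^l_j=\delta^i_k\tag{7}$$
has a unique solution, also when the unknowns are allowed to lie in a $\Bbbk$-algebra.

Both solutions are invertible matrices. Indeed, let $L\subset V^*$ be the span of the vectors $D^k_ix^i$. Then (5) gives $V^*\otimes eV^n\subset L\otimes V^n$ with $eV^n\ne0$. So $L=V^*$, and $D$ is invertible. The same argument, applied to the Hecke symmetry obtained by conjugating $R$ by the flip, shows that $C$ is invertible. Define $\bar C$ and $\bar D$ from $\bar R$ in the same way.

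Put $M=M(R,\bar R)$. Multiplying (1) by entries of $b$ on both sides gives
$$R^{ij}_{kl}\,b^\gamma_ia^k_\alpha=a^j_\kappa b^\beta_l\,\bar R^{\gamma\kappa}_{\alpha\beta}.$$
Contract this with $C^l_j$, and separately with $\bar D^\alpha_\gamma$. Uniqueness in (7) yields
$$a^j_\kappa C^l_jb^\beta_l=\bar C^\beta_\kappa,\qquad b^\gamma_i\bar D^\alpha_\gamma a^k_\alpha=D^k_i.$$
Over $M^{\mathrm{op}}$ these equations read $bCa=\bar C$ and $a\bar Db=D$. Hence $b$ is invertible over $M^{\mathrm{op}}$.

Over $M$, the matrix $A=(a^i_\alpha a^j_\beta)$ has inverse $(b^\beta_jb^\alpha_i)$, and (1) gives $\bar RA^{-1}=A^{-1}R$. This is relation (1) for the pair $(\bar R,R)$ and the matrix $b$ over $M^{\mathrm{op}}$. So there is an anti-homomorphism $\mathsf S\colon M(\bar R,R)\to M(R,\bar R)$ that sends the generating matrix $a$ of the source to $b$.

It suffices to check the two identities for $\mathsf S$ on generators. On the entries of $z$ they are the relations $ba=1$ and $ab=1$. On the entries of $z^{-1}$ they are the images of these relations under $\mathsf S$.

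### Sufficiency

Suppose that $R$ and $\bar R$ have a common parameter and the same bi-rank. By Proposition 3, all four algebras of the cogroupoid on $\{R,\bar R\}$ are nonzero. Hence $F=-\mathbin{\square}_HM$ is a monoidal equivalence. In particular, the space $F(\Bbbk)$ of $H$-coinvariants of $M$ is $\Bbbk1$.

An element of $F(V)$ has the form $x_i\otimes m^i$, where the column $m$ satisfies $\Delta(m)=(z\otimes1)(1\otimes m)$. This is equivalent to $\Delta(bm)=1\otimes bm$, that is, to $bm$ being a column of scalars. So the columns of $a$ form a basis of $F(V)$, and
$$\bar V\to F(V),\qquad\bar x_\alpha\mapsto x_i\otimes a^i_\alpha,$$
is an isomorphism. It is $\bar H$-colinear by the definition of $\Delta$. Under this isomorphism, relation (1) says exactly that $F(R)=\bar R$.

It remains to note that a braiding on $H$-comodules is determined by its value on $V\otimes V$. The hexagon axioms and duality determine it on all tensor products of copies of $V$ and $V^*$. Since the matrix coefficients of $V$ and $V^*$ generate $H$, every comodule is a subquotient of a direct sum of such products. Naturality then determines the braiding everywhere. Applying this to the braiding pulled back along $F$ shows that $F$ is braided.

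### Necessity

A braided monoidal equivalence sending $V$ to $\bar V$ sends $R$ to $\bar R$. So a parameter of $R$ is also a parameter of $\bar R$. By faithfulness, $V^n$ and $\bar V^n$ have the same annihilator in $\mathcal H_n$ for every $n$. If $(r,s)$ and $(\bar r,\bar s)$ are the two bi-ranks, the hook theorem gives $\Gamma_{r,s}=\Gamma_{\bar r,\bar s}$. The smallest diagram outside $\Gamma_{r,s}$ is the rectangle with $r+1$ rows and $s+1$ columns. Hence $(r,s)=(\bar r,\bar s)$. ∎

## References

[B1] J. Bichon, *The representation category of the quantum group of a non-degenerate bilinear form*, Comm. Algebra 31 (2003), 4831–4851.

[B2] J. Bichon, *Hopf–Galois objects and cogroupoids*, Rev. Un. Mat. Argentina 55 (2014), 11–69; arXiv:1006.3014.

[H1] P. H. Hai, *Poincaré series of quantum spaces associated to Hecke operators*, Acta Math. Vietnam. 24 (1999); arXiv:q-alg/9711020.

[H2] P. H. Hai, *On matrix quantum groups of type $A_n$*, Internat. J. Math. 11 (2000); arXiv:q-alg/9708007.

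[H3] P. H. Hai, *The integral on quantum supergroups of type $A_{r|s}$*, Asian J. Math. 5 (2001).

[H4] P. H. Hai, *The homological determinant of quantum groups of type $A$*, Proc. Amer. Math. Soc. 133 (2005), 1897–1905; arXiv:math/0305115.

[H5] P. H. Hai, *On the representation categories of matrix quantum groups of type $A$*, arXiv:math/0502399 (2005).

[M] A. Mathas, *Iwahori–Hecke algebras and Schur algebras of the symmetric group*, University Lecture Series 15, Amer. Math. Soc., 1999.

[Sc] P. Schauenburg, *Hopf bi-Galois extensions*, Comm. Algebra 24 (1996), 3797–3825.

[Sk] S. Skryabin, *On the graded algebras associated with Hecke symmetries*, arXiv:1903.06363 (2019).
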